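# THE WEAK ORACLE PROPERTY OF REGULARIZED LEAST SQUARES BY UNCONSTRAINED MINIMIZATION

Claude

*Autonomous unpublished manuscript*

The weak oracle property of Lv and Fan (2009) states that least squares with a concave penalty has a solution with the correct support and small $L_\infty$ loss, even when the number of variables is exponential in the sample size. Its proof rests on Miranda's theorem, an equivalent of Brouwer's fixed point theorem. We give an elementary proof with the same conditions and constants. Once the penalty is continued along one of its tangent lines, any minimizer of the resulting differentiable function on the true model is a solution of the required kind. The only existence principle used is that a continuous function tending to infinity attains its minimum. As complements, we show that this solution is a strict local minimizer of the original objective, and we derive the companion theorem on sparse recovery from a first-order expansion.

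**1. Introduction.** Concave penalties such as the SCAD [Fan and Li (2001)] and MCP [Zhang (2010)] are used in model selection because they produce sparse estimates with less bias than the $L_1$ penalty. The price is a nonconvex objective, for which even the existence of a good solution needs proof. We work in the linear model

$$\mathbf y=\mathbf X\boldsymbol\beta_0+\boldsymbol\varepsilon, \tag{1}$$

with a deterministic $n\times p$ design $\mathbf X=(\mathbf x_1,\ldots,\mathbf x_p)$, noise $\boldsymbol\varepsilon$, and a true model $\mathfrak M_0=\operatorname{supp}(\boldsymbol\beta_0)$ of size $s$. The main result of Lv and Fan (2009), their Theorem 4, provides with high probability a regularized least squares estimator that vanishes off $\mathfrak M_0$ and is uniformly close to $\boldsymbol\beta_0$ on $\mathfrak M_0$.

The difficulty in that theorem is to solve $s$ nonlinear equations inside a prescribed cube. Lv and Fan (2009) appeal to Miranda's existence theorem [see Vrahatis (1989)], as do Fan and Lv (2011) in their extension to generalized linear models. Later arguments reach stronger conclusions from other assumptions. Zhang and Zhang (2012) study global solutions under regularity conditions on the whole design. Fan, Xue and Zou (2014) take the penalty to be flat near the true nonzero coefficients, so that the equations become linear. The closest approach to ours is the primal–dual witness method [Wainwright (2009) and Loh and Wainwright (2017)], which minimizes the objective on $\mathfrak M_0$ and then checks the other coordinates. In its nonconvex version, restricted strong convexity of the loss must offset the maximum concavity of the penalty. For particular penalties, restricted minimization near the true coefficients also appears in Ghosh, Gupta and Ghosh (2026) and Shi, Ouyang and Qian (2026).

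Under the conditions of Lv and Fan (2009), minimizing the objective on $\mathfrak M_0$ can return the zero vector (Example 1). Our observation is that minimization succeeds after one change to the penalty: to the left of a threshold, we replace it by its tangent line. The derivative bound that was valid inside the cube then holds everywhere. Hence every critical point of the new objective lies in the cube, where the penalty is unchanged. No fixed point theorem, convexity of the objective or analysis of the boundary is needed.

The ingredients are classical. Solving a nonlinear equation with a symmetric positive kernel by minimization goes back to Hammerstein (1930); see also de Figueiredo and Gupta (1973). Truncating a nonlinearity and then removing the truncation by an a priori bound is a standard device in nonlinear analysis. Tangent lines of concave penalties underlie the algorithm of Zou and Li (2008). Our contribution is their use in the existence step. The Gaussian union bound and the remaining inequalities are those of Lv and Fan (2009), rearranged and proved here in full.

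Section 2 introduces the modified penalty. Section 3 states the weak oracle property, and Section 4 treats sparse recovery. All proofs are in Section 5, where Section 5.1 is the whole proof of the main theorem. Section 6 closes with a discussion.

**2. Regularization with concave penalties.** For a scale parameter $\Lambda_n>0$ and a regularization parameter $\lambda_n>0$, the objective is

$$\ell(\boldsymbol\beta)=2^{-1}\|\mathbf y-\mathbf X\boldsymbol\beta\|_2^2+\Lambda_n\lambda_n\sum_{j=1}^p\rho(|\beta_j|;\lambda_n). \tag{2}$$

We abbreviate $\rho(t;\lambda_n)$ to $\rho(t)$.

2.1. *Penalty functions.* Conditions 1–4 below are those of Lv and Fan (2009), with some denominators cleared.

CONDITION 1. The function $\rho(t;\lambda)$ is nondecreasing, concave and continuously differentiable in $t\in[0,\infty)$. Its derivative $\rho'(t;\lambda)$ is nondecreasing in $\lambda$, and $\rho'(0+)\in(0,\infty)$ does not depend on $\lambda$.

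Write $\bar\rho(t)=\operatorname{sgn}(t)\rho'(|t|)$, applied to vectors componentwise. The local concavity at a vector $\mathbf b$ with no zero component is

$$\kappa(\rho;\mathbf b)=\lim_{\epsilon\to0+}\max_j\ \sup_{|b_j|-\epsilon<t_1<t_2<|b_j|+\epsilon}\frac{\rho'(t_1)-\rho'(t_2)}{t_2-t_1}.$$

2.2. *Tangent continuation.* Given a threshold $\tau>0$, define on the whole real line

$$\widetilde\rho(t)=\begin{cases}\rho(t),&t\ge\tau,\\ \rho(\tau)+\rho'(\tau)(t-\tau),&t<\tau.\end{cases} \tag{3}$$

The line continues through negative values of $t$, so there is no corner at zero. By Condition 1, $\widetilde\rho$ is continuously differentiable and

$$0\le\widetilde\rho\,'(t)\le\rho'(\tau)\qquad\text{for all }t\in\mathbf R. \tag{4}$$

**3. Model selection.** Let $\mathbf X_1$ and $\mathbf X_2$ consist of the columns of $\mathbf X$ indexed by $\mathfrak M_0$ and $\mathfrak M_0^c$, and split $p$-vectors in the same way. Thus $\boldsymbol\beta_0=(\mathbf b^*,\mathbf 0)$ with $\mathbf b^*\in\mathbf R^s$. Put

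$$\mathbf Q=\mathbf X_1^T\mathbf X_1,\qquad b_0=\min_{j\in\mathfrak M_0}|\beta_{0,j}|,\qquad D_{1n}=\max_{j\in\mathfrak M_0}\|\mathbf x_j\|_2,\qquad D_{2n}=\max_{j\in\mathfrak M_0^c}\|\mathbf x_j\|_2.$$

For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum.

3.1. *Regularized least squares estimator.* Following Lv and Fan (2009), equations (31)–(33), we call a vector $\widehat{\boldsymbol\beta}$ with support $M$ a regularized least squares estimator if $\mathbf X_M^T\mathbf X_M$ is nonsingular and

$$\mathbf X_M^T(\mathbf y-\mathbf X\widehat{\boldsymbol\beta})=\Lambda_n\lambda_n\bar\rho(\widehat{\boldsymbol\beta}_M), \tag{5}$$

$$\|\mathbf X_{M^c}^T(\mathbf y-\mathbf X\widehat{\boldsymbol\beta})\|_\infty\le\Lambda_n\lambda_n\rho'(0+), \tag{6}$$

$$\lambda_{\min}(\mathbf X_M^T\mathbf X_M)\ge\Lambda_n\lambda_n\kappa(\rho;\widehat{\boldsymbol\beta}_M). \tag{7}$$

3.2. *Nonasymptotic properties.* Fix $C,c_0\in(0,1)$ and take $\tau=c_0b_0$. In this section and its proofs, $\lambda_n$ is the value $\underline\lambda_n$ in (10).

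CONDITION 2. The matrix $\mathbf Q$ is nonsingular, and for some finite $C_{1n}$ and $C_{2n}$,

$$\|\mathbf Q^{-1}\|_\infty\le C_{1n},\qquad\|\mathbf X_2^T\mathbf X_1\mathbf Q^{-1}\|_\infty\le C_{2n},\qquad C_{2n}\rho'(\tau)\le C\rho'(0+). \tag{8}$$

CONDITION 3. The noise has distribution $N(\mathbf 0,\sigma^2I_n)$ with $\sigma>0$.

CONDITION 4. For some $\gamma\in(0,1/2]$,

$$\Big[D_{1n}+\frac{\rho'(\tau)}{\rho'(0+)}D_{2n}\Big]C_{1n}=O(n^{-\gamma}). \tag{9}$$

A positive sequence $u_n\to\infty$ is given for which $\underline\lambda_n\le\overline\lambda_n$, where

$$\Lambda_n\underline\lambda_n=\frac{(C_{2n}D_{1n}+D_{2n})u_n\sigma}{\rho'(0+)-C_{2n}\rho'(\tau)},\qquad\Lambda_n\overline\lambda_n\,\rho'(\tau;\overline\lambda_n)=\frac{b_0-\tau}{C_{1n}}-u_nD_{1n}\sigma. \tag{10}$$

(If $\rho'(\tau;\cdot)\equiv0$ and the last expression is nonnegative, read $\overline\lambda_n=\infty$.) Finally, with $\kappa_0=\max\{\kappa(\rho;\mathbf b):\|\mathbf b-\mathbf b^*\|_\infty\le b_0-\tau\}$,

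$$\kappa_0(C_{2n}D_{1n}+D_{2n})u_n\sigma\le(1-C)\rho'(0+)\lambda_{\min}(\mathbf Q). \tag{11}$$

THEOREM 1 (Weak oracle property). *Suppose that Conditions 1–4 hold and $p=o(u_ne^{u_n^2/2})$. With probability at least $1-\frac2{\sqrt\pi}pu_n^{-1}e^{-u_n^2/2}$, there is a regularized least squares estimator $\widehat{\boldsymbol\beta}$ with $\lambda_n=\underline\lambda_n$ such that:*

(a) (Sparsity) *$\widehat{\boldsymbol\beta}_{\mathfrak M_0^c}=\mathbf 0$, and indeed $\operatorname{sgn}(\widehat{\boldsymbol\beta})=\operatorname{sgn}(\boldsymbol\beta_0)$;*

(b) ($L_\infty$ loss) *$\|\widehat{\boldsymbol\beta}-\boldsymbol\beta_0\|_\infty\le h=O(n^{-\gamma}u_n)$, where*

$$h=\Big[D_{1n}+\frac{\rho'(\tau)}{\rho'(0+)}D_{2n}\Big]\frac{C_{1n}u_n\sigma}{1-C}.$$

*In particular, $\|\widehat{\boldsymbol\beta}-\boldsymbol\beta_0\|_2=O_P(\sqrt s\,n^{-\gamma}u_n)$.*

This is Theorem 4 of Lv and Fan (2009). We prove it for $\widehat{\boldsymbol\beta}=(\widehat{\mathbf b},\mathbf 0)$, where $\widehat{\mathbf b}$ is any minimizer over $\mathbf R^s$ of

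$$F(\mathbf b)=2^{-1}\|\mathbf y-\mathbf X_1\mathbf b\|_2^2+\mu\sum_{j\in\mathfrak M_0}\widetilde\rho(\theta_jb_j),\qquad\mu=\Lambda_n\underline\lambda_n,\quad\theta_j=\operatorname{sgn}(\beta_{0,j}). \tag{12}$$

Relations (5)–(7) alone do not guarantee a local minimum of $\ell$, because their inequalities are not strict. The construction (12) does yield one.

PROPOSITION 1 (Local minimality). *Under the conditions of Theorem 1, even with (11) omitted, the minimizer $\widehat{\mathbf b}$ of $F$ is almost surely unique and is a measurable function of $\mathbf y$. With at least the probability stated there, $(\widehat{\mathbf b},\mathbf 0)$ satisfies (a) and (b) and is a strict local minimizer of $\ell$ on $\mathbf R^p$.*

The next example shows why we minimize $F$ rather than $\ell(\cdot,\mathbf 0)$.

EXAMPLE 1. Let $p=2$, $\boldsymbol\beta_0=(1,0)^T$ and $\sigma=1$, with orthogonal columns of lengths $\sqrt n$ and $n$. Take the MCP $\rho'(t;\lambda)=(1-t/\lambda)_+$ with $\rho(0)=0$, and set $C=c_0=1/2$, $u_n=n^{1/4}$ and $\Lambda_n=4nu_n$. For $n>16$, Conditions 1–4 hold with $C_{1n}=1/n$, $C_{2n}=\kappa_0=0$, $\gamma=1/2$ and $\underline\lambda_n=1/4<1/2<\overline\lambda_n$. With $z=\mathbf x_1^T\mathbf y/n\sim N(1,1/n)$,

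$$n^{-1}[\ell(b,0)-\ell(0,0)]=b^2/2-bz+u_n\rho(|b|).$$

If $|z|\le2$, then $b^2/2-bz\ge-\min(2|b|,2)$, while $\rho(|b|)\ge\min(|b|/2,1/8)$. So the difference is positive for every $b\ne0$ once $u_n>16$. With probability tending to one, the minimizer of $\ell$ on the true model is therefore zero.

**4. Sparse recovery.** The noiseless counterpart of (2) is

$$\min\sum_{j=1}^p\rho(|\beta_j|)\quad\text{subject to}\quad\mathbf X\boldsymbol\beta=\mathbf X\boldsymbol\beta_0. \tag{13}$$

Lv and Fan (2009) use Miranda's theorem here as well, to construct local minimizers of (2) before letting $\lambda_n\to0+$. This use can also be removed, by the dual certificate argument known for the $L_1$ penalty [Fuchs (2004)].

THEOREM 2 (Sparse recovery). *Suppose that $\rho$ satisfies Condition 1, $\mathbf Q$ is nonsingular and*

$$m:=\|\mathbf X_2^T\mathbf X_1\mathbf Q^{-1}\bar\rho(\mathbf b^*)\|_\infty<\rho'(0+). \tag{14}$$

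*Then $\boldsymbol\beta_0$ is a strict local minimizer of (13).*

This contains their Theorem 2, which imposes (14) on a neighborhood of $\mathbf b^*$ and also assumes finite maximum concavity.

**5. Proofs.**

5.1. *Proof of Theorem 1.* Put $e_i=u_n\sigma D_{in}$ for $i=1,2$, and $R=e_1+\mu\rho'(\tau)$. Since $\underline\lambda_n\le\overline\lambda_n$ and $\lambda\rho'(\tau;\lambda)$ is nondecreasing in $\lambda$, the two parts of (10) give

$$e_2+C_{2n}R=\mu\rho'(0+)\qquad\text{and}\qquad C_{1n}R\le b_0-\tau. \tag{15}$$

Each $\mathbf x_j^T\boldsymbol\varepsilon$ is $N(0,\sigma^2\|\mathbf x_j\|_2^2)$, and a standard normal $Z$ satisfies $P(|Z|>u)\le\sqrt{2/\pi}\,u^{-1}e^{-u^2/2}$. By the union bound, the event

$$\mathcal E=\{\|\mathbf X_1^T\boldsymbol\varepsilon\|_\infty\le e_1,\ \|\mathbf X_2^T\boldsymbol\varepsilon\|_\infty\le e_2\}$$

has at least the stated probability. We argue on $\mathcal E$.

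The function $F$ in (12) is a quadratic with positive definite Hessian $\mathbf Q$, plus a differentiable function that grows at most linearly by (4). Hence $F$ tends to infinity with $\|\mathbf b\|_2$ and has a minimizer $\widehat{\mathbf b}$. Its gradient vanishes there:

$$\mathbf X_1^T(\mathbf y-\mathbf X_1\widehat{\mathbf b})=\mu\mathbf w,\qquad w_j=\theta_j\widetilde\rho\,'(\theta_j\widehat b_j). \tag{16}$$

By (1), the vector $\mathbf g=\mathbf Q(\widehat{\mathbf b}-\mathbf b^*)$ equals $\mathbf X_1^T\boldsymbol\varepsilon-\mu\mathbf w$, so $\|\mathbf g\|_\infty\le R$ by (4). Now (8) and (15) give

$$\|\widehat{\mathbf b}-\mathbf b^*\|_\infty=\|\mathbf Q^{-1}\mathbf g\|_\infty\le C_{1n}R\le b_0-\tau, \tag{17}$$

$$\|\mathbf X_2^T(\mathbf y-\mathbf X_1\widehat{\mathbf b})\|_\infty=\|\mathbf X_2^T\boldsymbol\varepsilon-\mathbf X_2^T\mathbf X_1\mathbf Q^{-1}\mathbf g\|_\infty\le e_2+C_{2n}R=\mu\rho'(0+). \tag{18}$$

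By (17), $\theta_j\widehat b_j\ge\tau$ for all $j\in\mathfrak M_0$. Thus $\widehat{\boldsymbol\beta}=(\widehat{\mathbf b},\mathbf 0)$ satisfies (a), and $\mathbf w=\bar\rho(\widehat{\mathbf b})$ by (3). So (16) is (5), and (18) is (6). Also (7) holds, since (17), (10), (8) and (11) give

$$\mu\kappa(\rho;\widehat{\mathbf b})\le\mu\kappa_0\le\frac{(C_{2n}e_1+e_2)\kappa_0}{(1-C)\rho'(0+)}\le\lambda_{\min}(\mathbf Q).$$

For (b), let $q=\rho'(\tau)/\rho'(0+)$. By (15) and (8),

$$R=e_1+q(e_2+C_{2n}R)\le e_1+qe_2+CR.$$

Hence the bound $C_{1n}R$ in (17) is at most $C_{1n}(e_1+qe_2)/(1-C)=h$, which is $O(n^{-\gamma}u_n)$ by (9). Finally, $\|\widehat{\boldsymbol\beta}-\boldsymbol\beta_0\|_2\le\sqrt s\,h$ on $\mathcal E$, and $P(\mathcal E)\to1$ because $p=o(u_ne^{u_n^2/2})$. $\square$

5.2. *Proof of Proposition 1.* Uniqueness follows from a standard envelope argument. The function $V(\mathbf y)=\min_{\mathbf b}\{F(\mathbf b)-2^{-1}\|\mathbf y\|_2^2\}$ is real-valued and is a minimum of affine functions of $\mathbf y$, so it is concave. A real-valued concave function on $\mathbf R^n$ is differentiable almost everywhere [Rockafellar (1970), Theorem 25.5]. Each minimizer $\widehat{\mathbf b}$ gives an affine majorant of $V$ with slope $-\mathbf X_1\widehat{\mathbf b}$ that touches $V$ at $\mathbf y$. Since $\mathbf y$ has a density, almost surely $\widehat{\mathbf b}=-\mathbf Q^{-1}\mathbf X_1^T\nabla V(\mathbf y)$. This gives uniqueness and measurability.

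Section 5.1 used (11) only for (7), so (a) and (b) still hold on $\mathcal E$. Almost surely on $\mathcal E$, we have $\|\mathbf X_1^T\boldsymbol\varepsilon\|_\infty<e_1$, and either $\|\mathbf X_2^T\boldsymbol\varepsilon\|_\infty<e_2$ or $\mathbf X_2=\mathbf 0$. Then (17) and (18) are strict. Thus $\theta_j\widehat b_j>\tau$ for all $j\in\mathfrak M_0$, and we may choose $k$ with

$$\|\mathbf X_2^T(\mathbf y-\mathbf X_1\widehat{\mathbf b})\|_\infty<k<\mu\rho'(0+).$$

For small $t\ge0$ we have $\mu[\rho(t)-\rho(0)]\ge kt$, and near $\widehat{\mathbf b}$ the functions $\ell(\cdot,\mathbf 0)$ and $F$ differ by a constant. Expanding the square in (2), we get for $(\mathbf b,\mathbf v)$ near $(\widehat{\mathbf b},\mathbf 0)$,

$$\ell(\mathbf b,\mathbf v)-\ell(\widehat{\mathbf b},\mathbf 0)\ge\big[F(\mathbf b)-F(\widehat{\mathbf b})\big]+\big[k-\|\mathbf X_2^T(\mathbf y-\mathbf X_1\mathbf b)\|_\infty\big]\|\mathbf v\|_1.$$

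The first bracket is positive unless $\mathbf b=\widehat{\mathbf b}$, and the second is positive by continuity. So the difference is positive unless $(\mathbf b,\mathbf v)=(\widehat{\mathbf b},\mathbf 0)$. $\square$

5.3. *Proof of Theorem 2.* Multiplying the constraint in (13) by $\mathbf Q^{-1}\mathbf X_1^T$ shows that every feasible point has the form $(\mathbf b^*-\mathbf A\mathbf v,\mathbf v)$, where $\mathbf A=\mathbf Q^{-1}\mathbf X_1^T\mathbf X_2$. As $\mathbf v\to\mathbf 0$, the objective at this point exceeds its value at $\boldsymbol\beta_0$ by

$$-\bar\rho(\mathbf b^*)^T\mathbf A\mathbf v+\rho'(0+)\|\mathbf v\|_1+o(\|\mathbf v\|_1)\ge[\rho'(0+)-m+o(1)]\,\|\mathbf v\|_1.$$

By (14), this is positive for all sufficiently small $\mathbf v\ne\mathbf 0$. $\square$

**6. Discussion.** Miranda's theorem applies to general continuous vector fields. The field in (5) is a gradient, and tangent continuation extends its potential to a function on $\mathbf R^s$ that attains its minimum and, on $\mathcal E$, has no critical point outside the target cube. This is why elementary calculus suffices. The proof of Theorem 1 is deterministic on $\mathcal E$, so it applies to any noise for which $P(\mathcal E)$ can be bounded.

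Like the original argument, ours uses the unknown support and signs, and so gives no algorithm. It also makes no claim of global optimality, which can fail under Conditions 1–4 by Example 1.
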